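\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Rq}{\mathcal R^{q}}
\newcommand{\Ro}{\mathcal R^{0}}
\newcommand{\Eq}{\mathcal E^{q}}
\newcommand{\Eo}{\mathcal E^{0}}
\newcommand{\hd}[1]{\par\medskip\textbf{#1}\ }
\newcommand{\QED}{\ \textbf{QED}\par}

\begin{document}

\title{\bf A short proof of the Dykema--Nica theorem\\
on the $q$-commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Rq$ be the C*-algebra of the $q$-commutation relations in their Fock
representation. Dykema and Nica found a unitary $U$ with
$U\Rq U^{*}\supseteq\Ro$ for all $q\in(-1,1)$, and showed that equality holds
for $|q|$ up to about $0.44$. We give a short proof of their theorem. The
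equality is deduced from von Neumann's inequality and the Schwarz lemma, and is
obtained on the larger interval $|q|<1/2$.
\end{abstract}

\section{Introduction and statement of results}

This note concerns the C*-algebra generated by the Fock representation of the
relations
\begin{equation}\label{qcr}
a_i a_j^{*}-q\,a_j^{*}a_i=\delta_{i,j}I,\qquad 1\le i,j\le d,
\end{equation}
where $d\ge2$ is a fixed integer and $-1<q<1$. The notation is that of
\cite{DN}. Thus $\Eq$ is the universal unital C*-algebra of \eqref{qcr}, and
$\Phi_q$ is its representation on the twisted Fock space $\cT_q$, recalled in
Section 2.1. We put
\[
A_i=\Phi_q(a_i),\qquad \Rq=\Phi_q(\Eq),\qquad M=\sum_{i=1}^d A_i^{*}A_i .
\]
When $q=0$ we write $\cT$, $V_i$, $P$ for $\cT_q$, $A_i$, $M$. Here $\cT$ is
the full Fock space, and $I-P$ is the projection onto the vacuum. The algebra
$\Eo$ is the extension of the Cuntz algebra $\mathcal O_d$ by the compact
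operators, and $\Phi_0$ is faithful \cite{C,E}.

Jorgensen, Schmitt and Werner \cite{JSW} showed that $\Eq\simeq\Eo$ for
$|q|<\sqrt2-1$. They did so by solving iteratively an equation which, on $\cT$,
reads
\begin{equation}\label{main}
R^{2}=P+q\sum_{i,j=1}^{d}(V_iRV_j)^{*}(V_jRV_i).
\end{equation}
Dykema and Nica \cite{DN} then proved the following theorem, except that in
$4^{\circ}$ they assumed
\begin{equation}\label{theta}
q^{2}<1+2\sum_{k=1}^{\infty}(-1)^{k}|q|^{k^{2}} .
\end{equation}

\hd{Theorem} Let $-1<q<1$.

$1^{\circ}$ Equation \eqref{main} has exactly one positive solution
$R\in\cL(\cT)$ that preserves, for every $n$, the space of tensors of length
$n$.

$2^{\circ}$ There is a canonical unitary $U:\cT_q\to\cT$ such that
$UM^{1/2}U^{*}=R$ and
\begin{equation}\label{inter}
UA_iU^{*}=V_iR,\qquad 1\le i\le d .
\end{equation}

$3^{\circ}$ $U\Rq U^{*}\supseteq\Ro$.

$4^{\circ}$ If $|q|<1/2$, then $U\Rq U^{*}=\Ro$, and so $\Rq\simeq\Eo$.

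\medskip

Condition \eqref{theta} implies $|q|<1/2$ (Remark 5.3), and $U$ is the same
unitary as in \cite{DN}. So the statement contains the whole theorem of that
paper.

The main simplification is in $4^{\circ}$. In \cite{DN} the iterates for
\eqref{main} are described block by block, and their successive differences are
shown to decrease geometrically. This takes a Lipschitz estimate for the
operator square root, a sufficiently good lower bound for the nonzero spectrum
of $M$, and an identity of Gauss to reach \eqref{theta}. According to the
computations reported in \cite[Remark 5.4]{DN}, even the optimal spectral bound
would not carry that method to $|q|=0.47$. We use none of these ingredients.
Instead we let the parameter be complex. Von Neumann's inequality keeps the
iterates bounded on the disc of radius $1/2$, each iteration fixes one more
Taylor coefficient, and the Schwarz lemma gives convergence. As a by-product,
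$\Phi_q$ is faithful for $|q|<1/2$ (Corollary 5.4). To our knowledge, neither
this nor $4^{\circ}$ was previously known on that whole interval.

The other parts are shortened versions of known arguments. Parts $1^{\circ}$ and
$2^{\circ}$ come from a single polar decomposition, of the kind used in
\cite{JSW} and \cite[Proposition 11]{JW}. This replaces the computations with
Gram matrices and inversions in \cite{DN}. Part $3^{\circ}$ rests on identity
(4.3) of \cite{DN}, which goes back to Zagier \cite{Z}. We derive it directly on
tensors, so that the group algebra of the symmetric group is not needed. The
principle that holomorphy can replace a contraction estimate is that of the
Earle--Hamilton fixed point theorem \cite{EH}. Helton, Rashidi Far and Speicher
\cite{HRS} applied it to a different quadratic operator equation.

Two later results hold for all $q\in(-1,1)$. Kennedy and Nica \cite{KN}
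conjugated $\Rq$ into $\Ro$ by another unitary, and Kuzmin \cite{K} obtained an
abstract isomorphism $\Rq\simeq\Ro$ from classification theory. Both papers use
the unitary and the spectral bound of \cite{DN}, and neither conclusion gives
the equality $U\Rq U^{*}=\Ro$. We make no claim about that equality for
$|q|\ge1/2$.

Section 2 lists the facts we quote. Parts $1^{\circ}$ and $2^{\circ}$ are proved
in Section 3, part $3^{\circ}$ in Section 4, and part $4^{\circ}$ in Section 5.

\section{Preliminaries}

\hd{2.1 The Fock representation}
Let $\xi_1,\dots,\xi_d$ be an orthonormal basis of $\cH=\mathbb C^{d}$. Put
$\cV_0=\mathbb C\Omega$ and $\cV_n=\cH^{\otimes n}$, and identify
$\xi\otimes\Omega$ with $\xi$. Then $\cT=\bigoplus_{n\ge0}\cV_n$. The twisted
Fock space is $\cT_q=\bigoplus_{n\ge0}\cV_{n,q}$, where $\cV_{n,q}$ is the
vector space $\cV_n$ with a deformed, positive definite inner product
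\cite{BS,Z}. All we use about this inner product is its defining property:
$\Omega$ is a unit vector, and the formulas
\begin{gather*}
A_i^{*}x=\xi_i\otimes x,\qquad A_i\Omega=0,\\
A_i(\xi_{i_1}\otimes\cdots\otimes\xi_{i_n})
=\sum_{k=1}^{n}q^{k-1}\delta_{i,i_k}\,
\xi_{i_1}\otimes\cdots\otimes\widehat{\xi_{i_k}}\otimes\cdots\otimes\xi_{i_n}
\end{gather*}
give bounded, mutually adjoint operators on $\cT_q$ that satisfy \eqref{qcr}.
(A hat marks an omitted factor.) It follows that $M=\bigoplus_n M_n$, where
$M_n$ is a positive operator on $\cV_{n,q}$, $M_0=0$, and
\begin{equation}\label{Mn}
M_n(\eta_1\otimes\cdots\otimes\eta_n)=\sum_{k=1}^{n}q^{k-1}\,
\eta_k\otimes\eta_1\otimes\cdots\otimes\widehat{\eta_k}\otimes\cdots\otimes\eta_n .
\end{equation}

\hd{2.2 Two classical inequalities}

\emph{Von Neumann's inequality} \cite{vN}. If $f(w)=\sum_{k\ge0}c_kw^{k}$ with
$\sum|c_k|<\infty$, and $Z$ is a Hilbert space operator with $\|Z\|\le1$, then
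$\|f(Z)\|\le\max_{|w|\le1}|f(w)|$. (This follows from the usual statement for
polynomials by taking partial sums.)

\emph{The Schwarz lemma.} Let $G$ be a holomorphic function on the disc $|z|<r$,
with values in a Banach space. If $\|G\|\le b$ on the disc and the Taylor
coefficients of $G$ at $0$ of order less than $n$ vanish, then
$\|G(z)\|\le b\,(|z|/r)^{n}$. (Apply the maximum principle to $G(z)/z^{n}$.)

\section{The unitary $U:\cT_q\to\cT$}

\hd{3.1 Proposition and Definition}
For $n\ge1$ the operator $M_n$ is invertible. The recursion
\begin{equation}\label{Un}
U_0\Omega=\Omega,\qquad U_n=(I\otimes U_{n-1})M_n^{1/2}
\end{equation}
defines unitaries $U_n:\cV_{n,q}\to\cV_n$. We put $U=\bigoplus_nU_n$ and
$R=UM^{1/2}U^{*}$.

\hd{Proof}
Let $L$ be the identity map of $\cH^{\otimes n}$, regarded as an operator from
the Hilbert space tensor product $\cH\otimes\cV_{n-1,q}$ to $\cV_{n,q}$. Then
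$L(\xi_i\otimes x)=A_i^{*}x$, so $L^{*}y=\sum_i\xi_i\otimes A_iy$ and
$LL^{*}=M_n$. Since $L$ is invertible, $M_n$ is invertible and
$L^{-1}M_n^{1/2}$ is unitary. By induction,
$U_n=(I\otimes U_{n-1})(L^{-1}M_n^{1/2})$ is a product of two unitaries.\QED

\hd{3.2 Proof of $1^{\circ}$ and $2^{\circ}$}
The operator $R$ is positive, preserves each $\cV_n$, and annihilates $\Omega$.
For $x\in\cV_{n-1,q}$, formula \eqref{Un} gives
\[
UA_i^{*}x=RU_nM_n^{-1/2}(\xi_i\otimes x)=R(\xi_i\otimes U_{n-1}x)=RV_i^{*}Ux ,
\]
which proves \eqref{inter}. The relations \eqref{qcr} therefore become
\[
V_iR^{2}V_j^{*}=\delta_{i,j}I+q\,RV_j^{*}V_iR .
\]
Multiply by $V_i^{*}$ on the left and by $V_j$ on the right, and sum over $i$
and $j$. Since $PR^{2}P=R^{2}$, the result is \eqref{main}.

Now consider any positive solution that preserves each $\cV_n$. The right side
of \eqref{main} is zero on $\cV_0$, and on $\cV_n$ it involves only the
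restriction of the solution to $\cV_{n-1}$. Positive square roots are unique, so
the restrictions are determined one after another.\QED

\section{$U\Rq U^{*}\supseteq\Ro$}

\hd{4.1 Lemma}
There is a constant $c=c(q)>0$ such that $M_n\ge cI$ on $\cV_{n,q}$ for all
$n\ge1$.

\hd{Proof}
All norms in this proof are the undeformed ones. Let $C$ be the unitary on
$\cV_{n+1}$ that moves the last tensor factor to the front, and let $\tau$ be
the one that exchanges the first two factors. Take $x\in\cV_n$ and $\eta\in\cH$.
Splitting off the last term, respectively the first term, of \eqref{Mn} gives
\begin{align*}
M_{n+1}(x\otimes\eta)&=M_nx\otimes\eta+q^{n}\,\eta\otimes x,\\
M_{n+1}(\eta\otimes x)&=\eta\otimes x+q\,\tau(\eta\otimes M_nx).
\end{align*}
Subtracting $q^{n}$ times the second line from the first, we find
\[
M_{n+1}(I-q^{n}C)=(I-q^{n+1}\tau C)(M_n\otimes I),
\]
and hence
\[
\|M_{n+1}^{-1}\|\le\frac{1+|q|^{n}}{1-|q|^{n+1}}\,\|M_n^{-1}\| .
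\]
The product of these factors over $n\ge1$ converges, because
$\sum|q|^{n}<\infty$. Call its value $1/c$. As $M_1=I$, every eigenvalue of
every $M_n$, $n\ge1$, has modulus at least $c$. Eigenvalues do not depend on the
inner product, and $M_n$ is positive on $\cV_{n,q}$, so the lemma follows.\QED

\hd{4.2 Proof of $3^{\circ}$}
The unital C*-algebra $U\Rq U^{*}$ contains $R$ and each $V_iR$. We have
$R\Omega=0$, and $R\ge\sqrt c\,P$ by the lemma. Choose a continuous function
$\phi$ on $[0,\infty)$ with $\phi(s)=1/s$ for $s\ge\sqrt c$. Then $R\phi(R)=P$,
so $V_i=V_iP=(V_iR)\phi(R)$ lies in $U\Rq U^{*}$.\QED

\section{$U\Rq U^{*}\subseteq\Ro$ for $|q|<1/2$}

The argument uses only the relations satisfied by the $V_i$. So let
$v_1,\dots,v_d$ be any operators on a Hilbert space $\cK$ with
$v_iv_j^{*}=\delta_{i,j}I$, and put
\[
\sigma(X)=\sum_i v_i^{*}Xv_i,\qquad p=\sigma(I),\qquad
\tau=\sum_{i,j}v_j^{*}v_i^{*}v_jv_i .
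\]
The map $\sigma$ is a $*$-endomorphism of $\cL(\cK)$, so it is contractive and
$p$ is a projection. Also $\tau^{*}=\tau$ and $\tau^{2}=\sigma(p)$, so
$\|\tau\|\le1$. Since
$\sigma(X)\tau\sigma(X)=\sum_{i,j}v_j^{*}Xv_i^{*}v_jXv_i$, equation \eqref{main}
for a positive unknown $\rho$ takes the form
\begin{equation}\label{rho}
\rho^{2}=p+q\,\sigma(\rho)\,\tau\,\sigma(\rho).
\end{equation}

Let $f(w)=(1+w)^{1/2}=\sum_k\binom{1/2}{k}w^{k}$; its coefficients are
absolutely summable. Let $\cB=\{X\in\cL(\cK):\|X\|\le\sqrt2\}$. For $X\in\cB$
and complex $z$ with $|z|<1/2$, define
\begin{equation}\label{F}
F_z(X)=p\,f\bigl(z\,\sigma(X)\,\tau\,\sigma(X)\bigr).
\end{equation}
The argument of $f$ has norm at most $2|z|<1$, and $|f|\le\sqrt2$ on the closed
unit disc. By von Neumann's inequality,
\begin{equation}\label{ball}
F_z(\cB)\subseteq\cB .
\end{equation}
We can therefore form the iterates $F_z^{n}=F_z\circ\cdots\circ F_z$.

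\hd{5.1 Proposition}
Let $-1/2<q<1/2$, and let $\rho\in\cL(\cK)$ be a positive solution of
\eqref{rho}. Then
\[
\|\rho-F_q^{n}(0)\|\le2\sqrt2\,(2|q|)^{n},\qquad n\ge0 .
\]
In particular, $\rho$ belongs to $C^{*}(v_1,\dots,v_d)$.

\hd{Proof}
By \eqref{rho}, $\|\rho\|^{2}\le1+\frac12\|\rho\|^{2}$, so $\rho\in\cB$. The
operator $Z=q\,\sigma(\rho)\tau\sigma(\rho)$ is a selfadjoint contraction with
$pZ=Zp=Z$. Hence $pf(Z)$ is the positive square root of $p+Z=\rho^{2}$. In other
words, $F_q(\rho)=\rho$.

Let $G$ be a holomorphic function from the disc $|z|<1/2$ into $\cB$. Then so is
$z\mapsto F_z(G(z))$, by \eqref{ball} and the uniform convergence of the series
for $f$. Because of the factor $z$ in \eqref{F}, its Taylor coefficients of
order at most $n$ depend only on those of $G$ of order less than $n$. Now start
from a constant $X\in\cB$ and use induction. We find that $z\mapsto F_z^{n}(X)$
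is holomorphic, and that its Taylor coefficients of order less than $n$ do not
depend on $X$.

Thus $z\mapsto F_z^{n}(\rho)-F_z^{n}(0)$ vanishes to order at least $n$ at the
origin, and by \eqref{ball} it is bounded by $2\sqrt2$. Its value at $z=q$ is
$\rho-F_q^{n}(0)$, so the Schwarz lemma gives the estimate. Finally, each
$F_q^{n}(0)$ lies in $C^{*}(v_1,\dots,v_d)$ by \eqref{F}.\QED

\hd{5.2 Proof of $4^{\circ}$}
Proposition 5.1, with $v_i=V_i$ and $\rho=R$, gives $R\in\Ro$. Then
$U\Rq U^{*}\subseteq\Ro$ by \eqref{inter}, and the opposite inclusion is
$3^{\circ}$.\QED

\hd{5.3 Remark}
Every $q\in(-1,1)$ satisfying \eqref{theta} is covered by $4^{\circ}$. Put
$s=|q|$. The series in \eqref{theta} alternates and its terms decrease in
modulus, so the right side is at most $1-2s+2s^{4}$. Hence \eqref{theta} implies
\[
0<1-2s-s^{2}+2s^{4}=(1-s)(1-s-2s^{2}-2s^{3}).
\]
The last factor is negative for $s\ge1/2$, so $s<1/2$.

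\medskip

The proof of the Theorem is now complete. We add a consequence for the universal
algebra, obtained by inserting Proposition 5.1 into the polar decomposition
argument of \cite{JSW} (see also \cite[Proposition 11]{JW}).

\hd{5.4 Corollary}
If $|q|<1/2$, then $\Phi_q$ is faithful, and hence $\Eq\simeq\Eo$.

\hd{Proof}
Represent $\Eq$ faithfully and unitally on a Hilbert space $\cK$, and let
$a:\cK\to\cK^{d}$ be the column with entries $a_i$. For $x=(x_j)\in\cK^{d}$, the
relations \eqref{qcr} and the Cauchy--Schwarz inequality give
\[
\bigl|\,\|a^{*}x\|^{2}-\|x\|^{2}\bigr|
=|q|\,\Bigl|\sum_{i,j}\langle a_ix_j,a_jx_i\rangle\Bigr|
\le|q|\,\|a\|^{2}\|x\|^{2}.
\]
So $\|aa^{*}-I\|\le|q|\,\|a\|^{2}$. This gives first $\|a\|^{2}\le2$, and then
$\|aa^{*}-I\|<1$. In the polar decomposition $a=v\rho$, the column
$v=(aa^{*})^{-1/2}a$ therefore has entries $v_i\in\Eq$, and these satisfy
$v_iv_j^{*}=\delta_{i,j}I$. Moreover $p=v^{*}v$ is the support of $\rho$, so the
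computation in 3.2 shows that $\rho$ solves \eqref{rho}.

Since $\Phi_0$ is faithful, there is a unital $*$-homomorphism
$\Psi:\Ro\to\Eq$ with $\Psi(V_i)=v_i$. It carries the iterates $F_q^{n}(0)$
formed from the $V_i$ to those formed from the $v_i$. Hence $\Psi(R)=\rho$ by
Proposition 5.1, and
\[
\Psi\bigl(U\Phi_q(a_i)U^{*}\bigr)=\Psi(V_iR)=v_i\rho=a_i .
\]
Thus $\Phi_q$ has a left inverse.\QED

\begin{thebibliography}{99}

\bibitem{BS} M. Bo\.zejko, R. Speicher. An example of a generalized Brownian
motion, Commun. Math. Phys. 137 (1991), 519--531.

\bibitem{C} J. Cuntz. Simple C*-algebras generated by isometries, Commun. Math.
Phys. 57 (1977), 173--185.

\bibitem{DN} K. Dykema, A. Nica. On the Fock representation of the
$q$-commutation relations, J. Reine Angew. Math. 440 (1993), 201--212.

\bibitem{EH} C.J. Earle, R.S. Hamilton. A fixed point theorem for holomorphic
mappings, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 61--65.

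\bibitem{E} D.E. Evans. On $\mathcal O_n$, Publ. RIMS Kyoto Univ. 16 (1980),
915--925.

\bibitem{HRS} J.W. Helton, R. Rashidi Far, R. Speicher. Operator-valued
semicircular elements: solving a quadratic matrix equation with positivity
constraints, Int. Math. Res. Not. (2007); arXiv:math/0703510.

\bibitem{JSW} P.E.T. Jorgensen, L.M. Schmitt, R.F. Werner. $q$-canonical
commutation relations and stability of the Cuntz algebra, Pacific J. Math. 165
(1994), 131--151.

\bibitem{JW} P.E.T. Jorgensen, R.F. Werner. Coherent states of the $q$-canonical
commutation relations, Commun. Math. Phys. 164 (1994), 455--471.

\bibitem{KN} M. Kennedy, A. Nica. Exactness of the Fock space representation of
the $q$-commutation relations, Commun. Math. Phys. 308 (2011), 115--132.

\bibitem{K} A. Kuzmin. CCR and CAR algebras are connected via a path of
Cuntz--Toeplitz algebras, Commun. Math. Phys. 399 (2023), 1623--1645.

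\bibitem{vN} J. von Neumann. Eine Spektraltheorie f\"ur allgemeine Operatoren
eines unit\"aren Raumes, Math. Nachr. 4 (1951), 258--281.

\bibitem{Z} D. Zagier. Realizability of a model in infinite statistics, Commun.
Math. Phys. 147 (1992), 199--210.

\end{thebibliography}
\end{document}
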